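\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Generalized de Bruijn-Springer relations]
{Equilibrium points of logarithmic potentials:
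a simple proof of the generalized de Bruijn-Springer relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equilibrium points of $n$ positive charges in the plane were
characterized by Borcea through $n-1$ weighted majorization relations. We
derive this theorem from an elementary maximum principle, with no use of
normal operators, triangularization or determinants. All the stochastic
matrices in the theorem are read off from a single random permutation of the
charges, which also yields the hierarchy of de Bruijn-Springer relations
conjectured by Borcea. Independently, we reduce the known matrix proof to one
paragraph.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s-intro}

Let $z_1,\ldots,z_n$, $n\ge 2$, be distinct complex numbers, and attach to them
positive charges $a_1,\ldots,a_n$ of total mass one. The gradient of the
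logarithmic potential $\sum_i a_i\log|x-z_i|$ is the complex conjugate of
\[
f(x)=\sum_{i=1}^{n}\frac{a_i}{x-z_i},
\]
so the field is in equilibrium at the zeros $w_1,\ldots,w_{n-1}$ of $f$. For
equal charges these are the critical points of $\prod_i(x-z_i)$, and the
Gauss-Lucas theorem places them in the convex hull of the $z_i$. De Bruijn and
Springer \cite{BS} conjectured that in this case the mean of any convex
function over the $w_j$ is at most its mean over the $z_i$. Malamud \cite{Ma}
and Pereira \cite{P} proved this, and Malamud also treated products of $k$
points. The main theorem of Borcea \cite[Theorem 3]{Bo} gives the relations for
$k$-fold products with arbitrary positive charges, and shows that they
determine the equilibrium points. That theorem is the subject of this paper.

The earlier proofs known to us realize the $w_j$ as eigenvalues of a
compression of a normal matrix and put the compression in triangular form; see
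\cite[Proposition 2.1]{An} for a recent account of the case $k=1$. For $k\ge2$
one then passes to compound matrices and has to find the column sums of a
matrix of squared minors. In \cite[\S 4.1]{Bo} this takes a Laplace expansion,
a second compound matrix and a limiting argument in the $z_i$.

Our proof works directly with $f$. Choose a particle at random, the $i$th with
probability $a_i$, and transfer to it a small fraction of every charge. A
simple zero $w_j$ then moves by a random amount $\de_j$, which to first order
is a fixed multiple of $1/(w_j-z_i)$. Now
\begin{equation}\label{orth}
\sum_{i=1}^{n}\frac{a_i}{(w_j-z_i)(w_l-z_i)}
=\frac{f(w_l)-f(w_j)}{w_j-w_l}=0\qquad(w_j\ne w_l),
\end{equation}
so the product $\de_j\de_l$ has negligible mean. As we shall see, this prevents
the real part of a multiaffine function of the $w_j$ from exceeding the values
it takes when one particle holds all the charge. Borcea's theorem follows at
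once. The only tools are continuity of zeros, Cauchy's integral formula and
separation of a point from a polytope. The argument treats all $k$ together,
and the column sums need no computation. It also proves the hierarchy of
inequalities proposed in \cite[Conjecture 1]{Bo}, of which we know no earlier
proof.

We recall weighted majorization in \S\ref{s-maj}, state the results in
\S\ref{s-res} and prove them in \S\ref{s-proof}. The hierarchy is deduced in
\S\ref{s-hier}. For readers who prefer matrices, \S\ref{s-det} gives a second
proof, which keeps the construction of \cite{Ma,Bo} and removes the
computations. The results of \cite{Bo} on Hausdorff distances and on infinite
configurations do not depend on the main theorem and are not discussed here.

\section{Weighted majorization}\label{s-maj}

The following is the planar case of \cite[Definition 1]{Bo}.

\begin{definition}\label{d-maj}
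Let $X=(x_r)$ and $Y=(y_s)$ be complex column vectors, weighted by probability
row vectors $\mathbf c=(c_r)$ and $\mathbf d=(d_s)$, respectively. We write
$(X,\mathbf c)\prec(Y,\mathbf d)$ if
\begin{itemize}
\item[(M)] $X=RY$ and $\mathbf d=\mathbf cR$ for some row stochastic matrix
$R$, and
\item[(C)] $\sum_r c_r\Phi(x_r)\le\sum_s d_s\Phi(y_s)$ for every convex
$\Phi:\bC\to\bR$.
\end{itemize}
\end{definition}

\begin{remark}\label{r-jensen}
Condition (M) implies (C), because Jensen's inequality gives
$\sum_r c_r\Phi(x_r)\le\sum_{r,s}c_rR(r,s)\Phi(y_s)=\sum_s d_s\Phi(y_s)$.
The converse is Sherman's theorem \cite{Sh}, which we do not need.
\end{remark}

\section{Equilibrium points: statement of main results}\label{s-res}

The points $z_i$ and the charges $a_i$ remain as in \S\ref{s-intro}.

\begin{notation}
Write $[n]=\{1,\ldots,n\}$ and $a(S)=\sum_{i\in S}a_i$, and let $e_m$ be the
elementary symmetric polynomial of degree $m$. Put
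\[
p(x)=\prod_{i=1}^{n}(x-z_i),\qquad p_i(x)=\frac{p(x)}{x-z_i},\qquad
q_u(x)=\prod_{j=1}^{n-1}(x-u_j)\quad(u\in\bC^{n-1}).
\]
For $1\le k\le n-1$, the letters $I$ and $S$ run over the $k$-element subsets
of $[n-1]$ and of $[n]$, respectively. Given $w\in\bC^{n-1}$, $\la,\mu\in\bC$
and $1\le m\le k$, set
\begin{align*}
W_m^{[k]}(\la,\mu)&=\Big(e_m\big((\la w_j+\mu)_{j\in I}\big)\Big)_I,&
\ba^{[k]}&=\tbinom{n-1}{k}^{-1}(1)_I,\\
Z_m^{[k]}(\la,\mu)&=\Big(e_m\big((\la z_s+\mu)_{s\in S}\big)\Big)_S,&
\bb^{[k]}&=\tbinom{n-1}{k}^{-1}\big(1-a(S)\big)_S.
\end{align*}
\end{notation}

\begin{theorem}[Borcea]\label{t-main}
For $w\in\bC^{n-1}$ the five statements below are equivalent.
\begin{itemize}
\item[(i)] $q_w=\sum_{i}a_ip_i$; in other words, $w$ lists the zeros of $f$
with their multiplicities.
\item[(ii)] For some $\la\ne0$ and $\mu$ one has
\[
\big(W_k^{[k]}(\la,\mu),\ba^{[k]}\big)\prec
\big(Z_k^{[k]}(\la,\mu),\bb^{[k]}\big),\qquad 1\le k\le n-1.
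\]
\item[(iii)] For some $\la\ne0$ and $\mu$, all the pairs in (ii) satisfy
\textup{(M)}.
\item[(iv)] For some $\la\ne0$ and $\mu$, all $k\in[n-1]$ and all convex
$\Phi:\bC\to\bR$,
\[
\sum_{I}\Phi\Big(\prod_{j\in I}(\la w_j+\mu)\Big)\le
\sum_{S}\big(1-a(S)\big)\,\Phi\Big(\prod_{s\in S}(\la z_s+\mu)\Big).
\]
\item[(v)] One of (ii)--(iv) holds with $(\la,\mu)=(1,0)$.
\end{itemize}
When they hold, there are row stochastic matrices $R_1,\ldots,R_{n-1}$ such
that
\begin{equation}\label{uniform}
W_m^{[k]}(\la,\mu)=R_kZ_m^{[k]}(\la,\mu),\qquad \bb^{[k]}=\ba^{[k]}R_k
\end{equation}
for all $\la,\mu\in\bC$ and $1\le m\le k\le n-1$.
\end{theorem}

With $m=k$ in \eqref{uniform} this is \cite[Theorem 3]{Bo}. The case $k=1$ is
\cite[Theorem 2]{Bo}, and the full list of $\binom n2$ relations is
\cite[Corollary 3]{Bo}.

Call a complex polynomial \emph{multiaffine} if it has degree at most one in
each variable. For a permutation $\si$ of $[n]$ let
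$z_\si=(z_{\si(1)},\ldots,z_{\si(n-1)})$; thus $z_{\si(n)}$ is the particle
left out. We obtain Theorem~\ref{t-main} from the following multiaffine
Gauss-Lucas theorem.

\begin{theorem}\label{t-perm}
If $q_w=\sum_ia_ip_i$, then there is a random permutation $\si$ of $[n]$ such
that
\begin{equation}\label{mean}
P(w)=\bE\,P(z_\si)\quad\text{for every multiaffine }P:\bC^{n-1}\to\bC.
\end{equation}
Moreover, $\bP(\si(n)=i)=a_i$ for $i\in[n]$.
\end{theorem}

\section{Proof of main results}\label{s-proof}

\subsection{Proof of Theorem~\ref{t-perm}}

We let the charges vary, allowing them to vanish, and consider
\[
K=\big\{u\in\bC^{n-1}: q_u\in\conv(p_1,\ldots,p_n)\big\},\qquad
V=\big\{u: q_u\in\{p_1,\ldots,p_n\}\big\}.
\]
The set $K$ is compact, since monic polynomials of a given degree with bounded
coefficients have bounded zeros. It contains $w$, and its subset $V$ consists
of the points $z_\si$. Below, $\|\cdot\|$ is the Euclidean norm, and every
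random variable takes finitely many values.

\begin{lemma}\label{l-max}
If $P$ is multiaffine and $\eps>0$, then $F(u)=\re P(u)+\eps\|u\|^2$ attains
its maximum over $K$ only at points of $V$.
\end{lemma}

\begin{proof}
Fix $u\in K\setminus V$ and write $q=q_u=\sum_ib_ip_i$, where $b_i\ge0$ and
$\sum_ib_i=1$. Choose an index $i$ at random with probabilities $b_i$. By
continuity, the zeros of $(1-t)q+tp_i$, $0<t<1$, can be listed as $u+\de\in K$
with $\de\to0$ as $t\to0$. Wherever several $u_j$ coincide, shuffle the
corresponding $\de_j$ uniformly at random, independently for each such group.

Let $\rho=\rho(t)$ be the largest value of $\|\de\|$. Then $\rho\to0$, and
$\rho>0$ because $q\ne p_i$. Also $\bE\|\de\|^2\ge c\rho^2$, where $c$ is the
least positive $b_i$. We claim that, as $t\to0$,
\begin{equation}\label{moments}
\bE\,\de_j=O(\rho^3),\qquad \bE\,\de_j\de_l=O(\rho^3)\quad(j\ne l).
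\end{equation}
This suffices. Indeed, the expansion of $P(u+\de)$ contains no squares
$\de_j^2$, and $\|u+\de\|^2=\|u\|^2+2\re\sum_j\bar u_j\de_j+\|\de\|^2$. Hence
for small $t$
\[
\bE F(u+\de)=F(u)+\eps\,\bE\|\de\|^2+O(\rho^3)>F(u),
\]
and $u$ is not a maximum point.

To prove \eqref{moments}, take disjoint closed disks $D_\al$ centered at the
distinct zeros $\al$ of $q$. Let $h=q_{u+\de}/q-1$. Expanding
$\prod_j\big(1-\de_j/(x-u_j)\big)$ gives, uniformly on the circles
$\partial D_\al$,
\begin{equation}\label{expand}
h(x)=-\sum_j\frac{\de_j}{x-u_j}
+\sum_{j<l}\frac{\de_j\de_l}{(x-u_j)(x-u_l)}+O(\rho^3).
\end{equation}
On the other hand, with $g=p/q$ we have $h(x)=t\big(g(x)/(x-z_i)-1\big)$ and
$\bE\,(x-z_i)^{-1}=1/g(x)$. Since
$\frac{1}{(x-z_i)(y-z_i)}=\frac1{x-y}\big(\frac1{y-z_i}-\frac1{x-z_i}\big)$,
it follows that
\begin{equation}\label{cov}
\bE\,h(x)=0,\qquad
\bE\,h(x)h(y)=t^2\left(\frac{g(x)}{x-y}-\frac{g(y)}{x-y}-1\right).
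\end{equation}

Let $\al\ne\be$ and integrate the second identity over $x\in\partial D_\al$,
$y\in\partial D_\be$. The right-hand side gives zero: its first term is
holomorphic in $y\in D_\be$, and the other two are holomorphic in
$x\in D_\al$. By \eqref{expand}, therefore,
\begin{equation}\label{across}
\sum_{j:\,u_j=\al}\ \sum_{l:\,u_l=\be}\bE\,\de_j\de_l=O(\rho^3).
\end{equation}
The shuffling makes all terms of this sum equal, so
$\bE\,\de_j\de_l=O(\rho^3)$ whenever $u_j\ne u_l$. The first identity in
\eqref{cov} now reads
\[
\sum_j\frac{\bE\,\de_j}{x-u_j}
-\sum_{j<l:\,u_j=u_l}\frac{\bE\,\de_j\de_l}{(x-u_j)^2}=O(\rho^3).
\]
Integrating it over $\partial D_\al$ against $1$ and against $x-\al$, we get
\[
\sum_{j:\,u_j=\al}\bE\,\de_j=O(\rho^3),\qquad
\sum_{j<l:\,u_j=u_l=\al}\bE\,\de_j\de_l=O(\rho^3).
\]
Again each sum has equal terms, and \eqref{moments} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-perm}]
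Letting $\eps\to0$ in Lemma~\ref{l-max} gives
$\re P(w)\le\max_\si\re P(z_\si)$ for every multiaffine $P$. Let
$M(u)=\big(\prod_{j\in J}u_j\big)_{J\subseteq[n-1]}$ be the vector of
multiaffine monomials. Every real linear functional of $M(u)$ has the form
$\re P(u)$, so no hyperplane strictly separates $M(w)$ from the points
$M(z_\si)$. Hence $M(w)$ is a convex combination of these points, which is
\eqref{mean}. Applied to $P(u)=q_u(z_i)$, formula \eqref{mean} becomes
$a_ip_i(z_i)=\bP(\si(n)=i)\,p_i(z_i)$, and $p_i(z_i)\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t-main}}\label{s-deduce}

Assume (i), take $\si$ from Theorem~\ref{t-perm} and define
\[
R_k(I,S)=\bP\big(\si(I)=S\big).
\]
This matrix is row stochastic. The sum of its column $S$ is
$\bP(\si(n)\notin S)=1-a(S)$, which means that $\bb^{[k]}=\ba^{[k]}R_k$. The
other half of \eqref{uniform} is \eqref{mean} for
$P(u)=e_m\big((\la u_j+\mu)_{j\in I}\big)$.

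Thus (i) implies (iii) for every $(\la,\mu)$, including $(1,0)$. For each fixed
$(\la,\mu)$ we have (iii) $\Rightarrow$ (ii) $\Rightarrow$ (iv), by
Remark~\ref{r-jensen} and Definition~\ref{d-maj}. It remains to show that (iv)
implies (i). Taking $\Phi=\pm\re$ and $\Phi=\pm\im$ in (iv), we obtain for
every $k\in[n-1]$
\[
\sum_I\prod_{j\in I}(\la w_j+\mu)
=\sum_S\big(1-a(S)\big)\prod_{s\in S}(\la z_s+\mu)
=\sum_{i=1}^na_i\sum_{S\not\ni i}\,\prod_{s\in S}(\la z_s+\mu).
\]
So the monic polynomials $\prod_j(y-\la w_j-\mu)$ and
$\sum_ia_i\prod_{s\ne i}(y-\la z_s-\mu)$ have the same coefficients. Putting
$y=\la x+\mu$ and dividing by $\la^{n-1}$ gives (i). \qed

\begin{remark}
Several ingredients above are known. The random transfer of charge is a step
of P\'olya's urn, and adding $\eps\|u\|^2$ is the usual device for proving a
weak maximum principle. For equal charges, identity \eqref{orth} is recorded
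in \cite[Proposition 2.5]{An}. When the $z_i$ are real it is an ordinary
orthogonality relation, and the classical Gauss-Lucas weights then have the
column sums required for $k=1$. For complex $z_i$ those weights can fail
\cite[\S3]{KPPSS}, since \eqref{orth} involves no complex conjugation. The
unconjugated identity is, however, exactly what the expansion of $P$ calls
for.
\end{remark}

\begin{remark}
Zhang \cite[\S2]{Zh} recently proved Schoenberg's quadratic inequality without
matrices by a different maximum principle, in which the points are deformed
and the charges stay fixed. The conclusion of Theorem~\ref{t-perm} has the
same shape as the Marcus-de Oliveira determinantal conjecture, which has also
been studied by examining maximizers of linear functionals; see \cite{Hu} and
the references there. No result of these papers is used here.
\end{remark}

\section{The hierarchy of de Bruijn-Springer relations}\label{s-hier}

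So far Theorem~\ref{t-perm} has been applied only to polynomials that are
symmetric in the variables they involve. Dropping this restriction costs
nothing.

\begin{corollary}\label{c-hier}
Let $w_1,\ldots,w_{n-1}$ be the zeros of $f$ and let $1\le k\le n-1$. If
$P:\bC^k\to\bC$ is multiaffine and $\Phi:\bC\to\bR$ is convex, then
\begin{equation}\label{hier}
\sum_{r}\Phi\big(P(w_{r_1},\ldots,w_{r_k})\big)\le
\sum_{s}\Big(1-\sum_{j=1}^ka_{s_j}\Big)
\Phi\big(P(z_{s_1},\ldots,z_{s_k})\big),
\end{equation}
where $r$ and $s$ run over the ordered $k$-tuples of distinct elements of
$[n-1]$ and of $[n]$, respectively.
\end{corollary}

\begin{proof}
By \eqref{mean} and Jensen's inequality, the left-hand side is at most
$\bE\sum_r\Phi\big(P(z_{\si(r_1)},\ldots,z_{\si(r_k)})\big)$. A given tuple
$s$ occurs in this sum once if it avoids $\si(n)$, and otherwise not at all.
The first case has probability $1-\sum_ja_{s_j}$.
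\end{proof}

The choice $P(u)=e_m(t_1u_1,\ldots,t_ku_k)$ with $t_1,\ldots,t_k\in\bC$ gives
the convex function inequalities of \cite[Conjecture 1]{Bo}. They are written
there as sums over increasing tuples and over permutations of the $t_j$, which
is the same thing because $e_m$ is symmetric.

The inertia laws in that conjecture come from $m=1$. For a line $L$ in
$\bR^3\supset\bC$ and $\al\ge1$ put
\[
I_{\al,L}(v_1,\ldots,v_k)=\int\operatorname{dist}
(t_1v_1+\cdots+t_kv_k,L)^\al\,dt,
\]
the integral being over the simplex $t_j\ge0$, $\sum_jt_j=1$. This is symmetric
in the $v_j$, and $\operatorname{dist}(\cdot,L)^\al$ is convex. Integrating
\eqref{hier} and dividing by $k!$ therefore gives
\[
\sum_I I_{\al,L}\big((w_j)_{j\in I}\big)\le
\sum_S\big(1-a(S)\big)\,I_{\al,L}\big((z_s)_{s\in S}\big).
\]

\begin{remark}
In \cite[\S5]{Bo} the moment $I_{\al,L}$ is treated as a function of
$\conv(v_1,\ldots,v_k)$. In general it depends on the whole list, as the lists
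$(0,0,1)$ and $(0,1,1)$ show. We assert the inertia laws with the integral
taken over all $k$ points, which is the form produced by the derivation
indicated there.
\end{remark}

\begin{remark}
For $n\ge3$, $P(u)=u_1-u_2$ and $\Phi=|\cdot|^\al$ with $\al\ge1$, inequality
\eqref{hier} becomes
\[
\sum_{j<l}|w_j-w_l|^\al\le\sum_{r<s}(1-a_r-a_s)\,|z_r-z_s|^\al .
\]
With equal charges this is the conjecture of Rahman and Schmeisser
\cite[Remark 2.3.9]{RS}, as quoted in \cite[\S3.1]{Bo}. By continuity, the
inequalities of this section persist when some $z_i$ coincide, the $w_j$ being
the zeros of $\sum_ia_ip_i$.
\end{remark}

\section{A short matrix version of the proof}\label{s-det}

We close with a second proof that (i) implies \eqref{uniform}. Together with
the second paragraph of \S\ref{s-deduce} it gives all of Theorem~\ref{t-main},
though not Theorem~\ref{t-perm} or Corollary~\ref{c-hier}. The matrices $R_k$
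below are those of Malamud \cite{Ma} and Borcea \cite{Bo}; only their
verification is changed.

Write $A_{J,L}$ for the submatrix of $A$ with rows $J$ and columns $L$, and $1$
for identity matrices. We use two textbook facts. Schur's theorem says that
every complex square matrix is unitarily similar to an upper triangular one.
The Cauchy-Binet formula says that
$\det(AB)_{J,J}=\sum_{|L|=|J|}\det A_{J,L}\det B_{L,J}$.

\begin{proof}[Second proof of \eqref{uniform}]
Let $D=\operatorname{diag}(z_1,\ldots,z_n)$ and
$v=(\sqrt{a_1},\ldots,\sqrt{a_n})^T$. By Schur's theorem we may choose an
$n\times(n-1)$ matrix $U$ whose columns form an orthonormal basis of $v^\perp$
and for which $U^*DU$ is triangular, say with diagonal
$\tau=(\tau_1,\ldots,\tau_{n-1})$. Put $R_k(I,S)=|\det U_{S,I}|^2$. The
Cauchy-Binet formula, applied to $U^*(\la D+\mu)U=\la U^*DU+\mu$ and to
$UU^*=1-vv^*$, gives
\begin{gather}
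\prod_{j\in I}(\la\tau_j+\mu)=\sum_SR_k(I,S)\prod_{s\in S}(\la z_s+\mu),
\label{rows}\\
\sum_IR_k(I,S)=\det(1-v_Sv_S^*)=1-\|v_S\|^2=1-a(S),\label{cols}
\end{gather}
where $v_S=(v_s)_{s\in S}$. Taking $(\la,\mu)=(0,1)$ shows that $R_k$ is row
stochastic. For $k=n-1$ there is only one $I$, so \eqref{cols} says that
$R_{n-1}(I,[n]\setminus\{i\})=a_i$, and \eqref{rows} with $(\la,\mu)=(-1,x)$
says that $q_\tau=\sum_ia_ip_i$. Thus $\tau=w$ after renumbering the $w_j$,
which merely permutes rows in \eqref{uniform}. This proves \eqref{uniform} for
$m=k$. For $m<k$, replace $\mu$ by $\mu+x$ in \eqref{rows} and compare the
coefficients of $x^{k-m}$.
\end{proof}

\begin{remark}
Formula \eqref{cols} is the familiar computation of inclusion probabilities for
the determinantal measure of a projection, cf.~\cite{Ly}. The matrix
$1-v_Sv_S^*$ already occurs in \cite[\S4.1]{Bo}, where it serves to show that
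the column sums do not depend on the $z_i$. Observing that its determinant is
the column sum removes the Laplace expansion, the second compound matrix and
the limiting argument. It also makes a separate lemma on the spectrum of the
compression unnecessary.
\end{remark}

\end{document}
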